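\documentclass[11pt,preprint,aps,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}

\title{A Star Product for Differential Forms to All Orders on Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every graded differential Poisson bracket on a manifold is the first order term of a covariant star product of forms which is associative to all orders in $\hbar$, and for which the undeformed exterior derivative obeys the Leibniz rule. The Poisson bivector may have any rank. We also classify all such products. On a symplectic manifold the classification reduces to affine representations of the fundamental group and Poisson bivectors of degree at most two, and we determine which star products of functions extend to forms.
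\end{abstract}

\maketitle

\section{Introduction}

Star products were introduced to formulate quantum mechanics on phase space \cite{f}, and they have become a standard model of noncommutative space. Kontsevich \cite{k} proved that the functions on any Poisson manifold admit a star product, and he classified these products. A gauge theory needs more. For the field strength $dA+A*A$ to transform covariantly, one wants an associative product of forms,
$$\alpha*\beta=\alpha\beta+\hbar\{\alpha,\beta\}+\hbar^2C_2(\alpha,\beta)+\dots,$$
for which $d$ is a derivation. Here $\alpha\beta$ is the wedge product.

The first order term is well understood. It must make the forms into a graded differential Poisson algebra \cite{ch,hm,bm,h}. Hawkins \cite{h} showed that such a bracket is the same as a flat, torsion-free contravariant connection for which a further tensor, the metacurvature, vanishes. Chu and Ho \cite{ch} asked whether these algebras have a canonical quantization.

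Tagliaferro \cite{t} gave a product to $\cO(\hbar^2)$ on symplectic manifolds. McCurdy and Zumino \cite{mz} gave a covariant version, imposing the Leibniz rule only at first order, and left existence to all orders open. Tensor-valued forms were treated in \cite{cotz}. Products to all orders are known in special cases, such as a flat torsion-free symplectic connection \cite{v,mz} or a Drinfeld twist (see \cite{bm}). Arias, Boulanger, Sundell and Torres-Gomez \cite{abst} proposed to obtain the general product from a supersymmetric Poisson sigma model, but this quantization was still reported as outstanding in \cite{bcl}. The closest general result is the formality theorem for graded manifolds of Cattaneo and Felder \cite{cf}, with its differential graded version \cite{lsx}. It yields an associative product of forms to all orders. However, it deforms $d$ and allows a curvature term, so it does not guarantee that the new differential squares to zero.

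In this note we prove that there is no obstruction beyond first order. Every differential Poisson bracket, symplectic or not, has a covariant quantization with undeformed $d$ (Theorem \ref{exist}). We then classify the quantizations (Theorem \ref{class}). In the symplectic case we obtain a canonical product with a closed formula, reduce the classification to algebra (Theorem \ref{symp}), and decide which star products of functions carry a differential calculus (Theorem \ref{ext}).

We use the local formula of \cite{k,cf} and the globalization method of Fedosov \cite{fe}, Cattaneo, Felder and Tomassini \cite{cft}, and Dolgushev \cite{d}, whose equivariant formality theorem is our model. Two facts make the method compatible with $d$. The curvature that arises in gluing is forced to be central, and every operator that commutes with $d$ and kills constants is itself a commutator with $d$. A classical counterpart of the second fact is the exactness of the sigma model action observed in \cite{abst}.

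\section{Properties of a Differential Star Product}

Let $M$ be a connected manifold of dimension $m$, and let $\Omega=\Omega^*(M)$. A \emph{differential Poisson bracket} is a bilinear operation of degree zero on $\Omega$ with the following properties:
\begin{enumerate}
\item Graded symmetry: $\{\alpha,\beta\}=-(-1)^{|\alpha||\beta|}\{\beta,\alpha\}$.
\item Product rule: $\{\alpha,\beta\gamma\}=\{\alpha,\beta\}\gamma+(-1)^{|\alpha||\beta|}\beta\{\alpha,\gamma\}$.
\item Leibniz rule: $d\{\alpha,\beta\}=\{d\alpha,\beta\}+(-1)^{|\alpha|}\{\alpha,d\beta\}$.
\item Jacobi identity: $\{\alpha,\{\beta,\gamma\}\}=\{\{\alpha,\beta\},\gamma\}+(-1)^{|\alpha||\beta|}\{\beta,\{\alpha,\gamma\}\}$.
\end{enumerate}
A \emph{formal bracket} is a series $\Pi=\hbar\Pi_1+\hbar^2\Pi_2+\dots$ with the same properties over $\R[[\hbar]]$. Two formal brackets are equivalent if they are related by a formal diffeomorphism $\exp\cL_X$, where $X=\hbar X_1+\dots$ is a series of vector fields.

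A \emph{differential star product} is an $\R[[\hbar]]$-bilinear product on $\Omega[[\hbar]]$ such that:
\begin{enumerate}
\item $\alpha*\beta=\alpha\beta+\sum_{n\ge1}\hbar^nC_n(\alpha,\beta)$, with $C_n$ bidifferential of degree zero.
\item The product is associative, with unit $1$.
\item $d(\alpha*\beta)=d\alpha*\beta+(-1)^{|\alpha|}\alpha*d\beta$.
\end{enumerate}
It \emph{quantizes} the bracket given by the graded antisymmetric part of $C_1$. Two such products are equivalent if they are intertwined by a series $T=1+\hbar T_1+\dots$ of differential operators of degree zero that commute with $d$.

Both definitions are Maurer--Cartan equations. Let $\cD^{k,p}$ be the space of polydifferential operators on $\Omega$ with $k$ arguments and degree $p$ that are \emph{normalized}, meaning that they vanish when an argument is $1$. Let $\cT^{k,p}\subset\cD^{k,p}$ consist of the multivectors, that is, the graded antisymmetric multiderivations. Further conventions are in Appendix \ref{notation}. The failure of the Leibniz rule is measured by
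$$(\delta B)(\alpha_1,\dots,\alpha_k)=dB(\alpha_1,\dots,\alpha_k)-\sum_i(-1)^{p+|\alpha_1|+\dots+|\alpha_{i-1}|}B(\alpha_1,\dots,d\alpha_i,\dots,\alpha_k),$$
and $\delta^2=0$.

The space $\cD=\bigoplus_{k\ge0}\cD^{k,0}$ is a differential graded Lie algebra (DGLA) with the Gerstenhaber bracket and the Hochschild differential $b=[\wedge,\cdot\,]$. So is $\cT=\bigoplus_{k\ge0}\cT^{k,0}$, with the Schouten bracket and zero differential. An operator of degree zero is $\delta$-closed exactly when it is a chain map. Hence the $\delta$-closed elements with $k\ge1$ form sub-DGLAs
$$\ft\subset\cT,\qquad \fd\subset\cD.$$
Formal brackets are the Maurer--Cartan elements of $\hbar\ft[[\hbar]]$, and differential star products are those of $\hbar\fd[[\hbar]]$. In both cases gauge equivalence is the equivalence defined above. For $\ft$ this holds because a derivation of degree zero that commutes with $d$ is determined by its action on functions, and so is a Lie derivative.

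\section{The Star Product}

\begin{theorem}\label{exist}
Let $\{\,,\}$ be a differential Poisson bracket on $M$, and let $\nabla$ be any torsion-free connection. There is a differential star product with $C_1=\{\,,\}$ and the following properties:
\begin{enumerate}
\item $C_n(\alpha,\beta)=(-1)^{|\alpha||\beta|+n}C_n(\beta,\alpha)$.
\item $C_n$ has order at most $n$ in each argument. For fixed $\nabla$, it is a homogeneous polynomial of degree $n$ in the coefficients of the bracket and their derivatives.
\item The product depends locally on the bracket and $\nabla$, and its construction commutes with diffeomorphisms.
\end{enumerate}
\end{theorem}

No relation between $\nabla$ and the bracket is assumed. We construct a product $*_\Pi$ for every formal bracket $\Pi$, and the theorem is the case $\Pi=\hbar\{\,,\}$. The value of $C_1$ and Properties 1--3 are verified in Appendix \ref{ver1}.

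\subsection{The Star Product in a Chart}

Let $\widehat\Omega=\R[[y^1,\dots,y^m]]\otimes\Lambda[\theta^1,\dots,\theta^m]$ be the algebra of formal forms, with $\theta^i=dy^i$. Kontsevich's maps
$$U_n(\gamma_1,\dots,\gamma_n)=\sum_\Gamma w_\Gamma B_\Gamma(\gamma_1,\dots,\gamma_n)$$
send multivectors on $\widehat\Omega$ to normalized polydifferential operators. The graphs $\Gamma$ are described in Appendix \ref{notation}. We quote the following results from \cite{k}, in the graded form proved in \cite{cf}.
\begin{enumerate}
\item[(K1)] The $U_n$ form a $GL_m$-equivariant $L_\infty$ morphism, defined on multivectors of all degrees $p$ and preserving that degree. The map $U_1$ is the inclusion. It is a quasi-isomorphism, both for $\widehat\Omega$ and for $\Omega$.
\item[(K2)] For $n\ge2$, $U_n$ vanishes if all of its arguments are vector fields.
\item[(K3)] For $n\ge2$, $U_n$ vanishes if one argument is a vector field whose coefficients are affine in $(y,\theta)$.
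\end{enumerate}
Statements (K2) and (K3) express the vanishing of certain weights $w_\Gamma$, so they do not depend on the grading. We also use the standard invariance theorem (see \cite{k,bdw}):
\begin{enumerate}
\item[(K4)] An $L_\infty$ quasi-isomorphism $\mathfrak g\to\mathfrak g'$ induces a bijection between the gauge classes of Maurer--Cartan elements of $\hbar\mathfrak g[[\hbar]]$ and $\hbar\mathfrak g'[[\hbar]]$.
\end{enumerate}

The operator $d=\theta^i\partial/\partial y^i$ is a linear vector field. In the $L_\infty$ identity for the arguments $(d,\gamma_1,\dots,\gamma_n)$, property (K3) removes every term in which $d$ is an argument of some $U_r$ with $r\ge2$. What remains is
\begin{equation}\label{equiv}
\delta\,U_n(\gamma_1,\dots,\gamma_n)=\sum_i\pm\,U_n(\gamma_1,\dots,\delta\gamma_i,\dots,\gamma_n).
\end{equation}
These identities also hold for smooth coefficients, since they can be checked on Taylor series. Therefore, in a chart with generators $(x^i,dx^i)$,
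\begin{equation}\label{chart}
\alpha*\beta=\alpha\beta+\sum_{n\ge1}\frac1{n!}U_n(\Pi,\dots,\Pi)(\alpha,\beta)
\end{equation}
is a differential star product. The formula is invariant under affine changes of the chart, but not under general ones.

\subsection{Changing Coordinates}\label{global}

To obtain a global product, we apply (\ref{chart}) in normal coordinates around every point at once. If $s$ is a form or an operator on forms, let $(js)_x$ be the Taylor series of $\exp_x^*s$ at the origin of $T_xM$. This identifies the jets of $s$ with formal objects in $(y,\theta)$. We write $R^q(\cD)$ for the $q$-forms on $M$ with values in jets of elements of $\cD$, and similarly for $\cT$. The operator $\delta$ acts on the fibres. Its kernels, for $k\ge1$, are denoted $R^q(\fd)$ and $R^q(\ft)$.

Jet bundles carry a canonical flat connection $D$, for which $D(js)=0$ \cite{cft}. In a coordinate frame, with $\phi(x,y)=\exp_xy$,
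$$D=d_M+[\cA,\cdot\,],\qquad \cA=-\cL_w,\qquad w=(\partial_y\phi)^{-1}d_M\phi=dx^i\frac{\partial}{\partial y^i}+\cO(y).$$
Here $d_M$ differentiates the base point, and $d_M\cA+\frac12[\cA,\cA]=0$. A change of frame alters $\cA$, apart from the action of $GL_m$, by linear vector fields. The values of $\cA$ are Lie derivatives, so $\delta\cA=0$.

The next two lemmas are proved in Appendix \ref{homotopies}.

\begin{lemma}\label{eta}
For $k\ge1$ there are vector bundle maps $\eta:\cD^{k,p}\to\cD^{k,p-1}$ with $\delta\eta+\eta\delta=1$. They depend naturally on $\nabla$, preserve multivectors, and do not raise the order in any argument.
\end{lemma}

\begin{lemma}\label{res}
Let $\mathfrak g$ be $\cT$, $\cD$, $\ft$ or $\fd$. The map $j$ identifies $\mathfrak g$ with the $D$-closed elements of $R^0(\mathfrak g)$. Every $D$-closed $B\in R^q(\mathfrak g)$ with $q\ge1$ equals $D(HB)$, where $H:R^q(\mathfrak g)\to R^{q-1}(\mathfrak g)$ is linear, local, natural in $\nabla$, and does not raise orders.
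\end{lemma}

Following \cite{d}, we twist $U$ by $\cA$:
$$U^{\cA}_n(\gamma_1,\dots,\gamma_n)=\sum_{\ell=0}^m\frac1{\ell!}U_{\ell+n}(\cA,\dots,\cA,\gamma_1,\dots,\gamma_n).$$
By (K2), $U$ sends the Maurer--Cartan element $\cA$ to itself. Hence $U^\cA$ is an $L_\infty$ morphism from $(R(\cT),D)$ to $(R(\cD),D+b)$. It is independent of the frame by (K1) and (K3). It sends $\delta$-closed arguments to $\delta$-closed values by (\ref{equiv}).

The image of the Maurer--Cartan element $j\Pi$ is a sum $\mu+A+F$. Its terms are a 0-form with two arguments, a 1-form with one argument, and a 2-form with none:
\begin{align*}
\mu&=\sum_{n\ge1}\frac1{n!}U_n(j\Pi,\dots,j\Pi),\\
A&=\sum_{n\ge1}\frac1{n!}U_{n+1}(\cA,j\Pi,\dots,j\Pi),\\
F&=\sum_{n\ge1}\frac1{2\,n!}U_{n+2}(\cA,\cA,j\Pi,\dots,j\Pi).
\end{align*}
As in \cite{cft}, the Maurer--Cartan equation says three things. The fibre product $\star=\wedge+\mu$ is associative, the connection $D+A$ is a derivation of $\star$, and its curvature is, up to sign, the $\star$-commutator with $F$.

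The values of $F$ are formal 0-forms, and $\delta F=0$ says that they are closed. Thus \emph{$F$ does not depend on $y$}. It is therefore central, and
\begin{equation}\label{flat}
(D+A)^2=0.
\end{equation}
More generally, every $\delta$-closed element of $R(\cD)$ without arguments is independent of $y$. Inserting it into a normalized operator gives zero. These elements form a direct summand of the $\delta$-closed DGLA, and discarding them leaves an $L_\infty$ morphism
\begin{equation}\label{inv}
U^\cA:R(\ft)\longrightarrow R(\fd).
\end{equation}

We now remove $A$ order by order. Suppose that $A=\hbar^nB+\cO(\hbar^{n+1})$. Then $B\in R^1(\fd)$, and $DB=0$ by (\ref{flat}). Put
\begin{equation}\label{step}
X_n=HB\in R^0(\fd),
\end{equation}
and conjugate both $\star$ and $D+A$ by $\exp(\hbar^nX_n)$. The coefficient $B$ is replaced by $B-DX_n=0$. Since $\delta X_n=0$, the new product and connection are still compatible with the fibre differential.

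These steps converge in powers of $\hbar$. In the limit the connection is $D$, and it is a derivation of an associative product $\wedge+\mu'$ with $\delta\mu'=0$. So $D\mu'=0$, and Lemma \ref{res} gives $\mu'=jC$ for a unique $C\in\hbar\fd[[\hbar]]$. Since $j$ is injective and respects composition,
$$\alpha*_\Pi\beta=\alpha\beta+C(\alpha,\beta)$$
is a differential star product on $M$.

If $\nabla$ is flat, then $\cA=-dx^i\partial/\partial y^i$ in affine charts. In that case $A=F=0$ by (K3), and $*_\Pi$ is given by (\ref{chart}).

\subsection{Equivalence of Star Products}

\begin{theorem}\label{class}
The map $\Pi\mapsto *_\Pi$ induces a bijection from equivalence classes of formal brackets to equivalence classes of differential star products. The bijection does not depend on $\nabla$.
\end{theorem}

The proof is in Appendix \ref{ver2}. We add three remarks.

First, nothing is gained by deforming $d$. Suppose that a star product of forms has a derivation $d_\hbar=d+\hbar^nd_n+\dots$ of degree one and square zero, whose coefficients are differential operators. Then $d_n1=0$ and $\delta d_n=0$, so $d_n=\delta\eta d_n$. Conjugation by $\exp(\hbar^n\eta d_n)$ removes $d_n$, and iteration restores $d$. Theorem \ref{class} therefore classifies all deformations of $(\Omega,\wedge,d)$ by differential operators.

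Second, the cohomology ring is never deformed. For any differential star product $C_n=\delta\eta C_n$. On closed forms this reads $C_n(\alpha,\beta)=d[(\eta C_n)(\alpha,\beta)]$, so $\alpha*\beta-\alpha\beta$ is exact.

Third, let $\alpha\beta+\hbar\{\alpha,\beta\}+\hbar^2C_2'(\alpha,\beta)$ be associative to second order, with $C_2'\in\cD^{2,0}$ graded symmetric, as in \cite{t,mz}. Then $C_2'-C_2$ is a graded symmetric Hochschild cocycle, so it is a coboundary by (K1). A transformation $1+\hbar^2T_2$ of our product therefore continues the given one to all orders, with a compatible differential $d+\cO(\hbar^2)$.

\section{The Symplectic Case}

In this section we write $\Pi=\hbar\{\,,\}_\hbar$. The bracket $\{\,,\}_\hbar$ restricts on functions to a bivector $\pi_\hbar=\pi+\cO(\hbar)$, and we assume that $\pi$ is invertible. The proofs are in Appendix \ref{ver3}.

\subsection{The Poisson Bracket}

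Let $\widetilde M$ be the universal cover of $M$. A \emph{formal affine atlas} is a series $x=x_0+\hbar x_1+\dots$ of maps $\widetilde M\to\R^m$, where $x_0$ is a local diffeomorphism and
$$x(gp)=\rho(g)\,x(p)$$
for a homomorphism $\rho:\pi_1(M)\to\Aff_m(\R[[\hbar]])$. For brackets independent of $\hbar$, the following normal form is due to Chu and Ho \cite{ch} and Hawkins \cite{h}. We need it for formal brackets.

\begin{lemma}\label{normal}
There is a formal affine atlas, unique up to $\Aff_m(\R[[\hbar]])$, in which
\begin{equation}\label{nf}
\{x^a,x^b\}_\hbar=P^{ab}(x),\qquad \{x^a,e_b\}_\hbar=0,\qquad \{e_a,e_b\}_\hbar=-\tfrac12\,\partial_a\partial_bP^{ij}\,e_ie_j.
\end{equation}
Here the coframe $e_a$ is defined by $dx^b=P^{ab}e_a$, and $P$ is a $\rho$-invariant Poisson bivector whose components are polynomials of degree at most two over $\R[[\hbar]]$. Conversely, any such $x$ and $P$, with $P(x)$ invertible, define a formal bracket by (\ref{nf}).
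\end{lemma}

In particular, a differential Poisson bracket on a symplectic manifold determines affine charts $x_0$. Formula (\ref{chart}) in these charts is a global differential star product that involves no auxiliary connection. It is invariant under every diffeomorphism that preserves the bracket. This gives a canonical quantization of the kind asked for in \cite{ch}.

\subsection{The Star Products with a Given Bracket}

\begin{theorem}\label{symp}
Let $\{\,,\}$ be a differential Poisson bracket on a symplectic manifold, with normal form $(x_0,\rho_0,P_0)$. The equivalence classes of differential star products that quantize it correspond bijectively to classes of pairs $(\rho,P)$ such that:
\begin{enumerate}
\item $\rho:\pi_1(M)\to\Aff_m(\R[[\hbar]])$ is a homomorphism equal to $\rho_0$ at $\hbar=0$.
\item $P=P_0+\hbar P_1+\dots$ is a $\rho$-invariant Poisson bivector on $\R^m$ with polynomial components of degree at most two.
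\end{enumerate}
Two pairs are identified when they are related by an element of $\Aff_m(\R[[\hbar]])$ equal to the identity at $\hbar=0$.
\end{theorem}

If $\pi_1(M)$ is finitely generated, there are thus finitely many parameters at each order. For example, take $\R^2$ with the constant bracket $\{\alpha,\beta\}=\pi^{ij}\partial_i\alpha\,\partial_j\beta$, where $\pi^{12}=1$. Every series $P^{12}=1+\hbar q_1+\hbar^2q_2+\dots$ with $\deg q_n\le2$ is allowed. Affine maps take constant bivectors to constant ones. So if some $q_n$ is not constant, the resulting calculus is inequivalent to the Moyal calculus.

\subsection{Extending a Star Product of Functions}

A star product of functions is determined up to equivalence by its Kontsevich class, which is an equivalence class of formal Poisson bivectors \cite{k}. We use the definition in \cite{bdw}. It is shown there that the class is independent of the connection used to globalize, and that in the symplectic case its inverse represents the Fedosov class.

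\begin{theorem}\label{ext}
On a symplectic manifold, the restriction of $*_\Pi$ to functions has Kontsevich class $[\hbar\pi_\hbar]$. A star product of functions extends to a differential star product if and only if its Kontsevich class contains a bivector whose components have degree at most two in some formal affine atlas.
\end{theorem}

The calculus can therefore constrain the higher orders of the product of functions. Let $M$ be $\R^4$ with a line removed, and give it the constant bracket. The star products of functions are classified by $H^2(M)[[\hbar]]=\R[[\hbar]]$. But $M$ is simply connected and $x_0$ is the inclusion, so each pair in Theorem \ref{symp} defines a product on all of $\R^4$. Only the Moyal class extends to a differential star product with this bracket.

\section{Discussion}

We have shown that the known first order conditions for deforming the algebra of forms are sufficient to all orders. Flatness, vanishing torsion and vanishing metacurvature of a contravariant connection \cite{h} are the only obstructions. This continues the second order products of \cite{t,mz}, removes the assumption that $\pi$ is invertible, and makes the Leibniz rule exact. For matrix-valued forms, the field strength $dA+A*A$ is then gauge covariant and obeys the Bianchi identity at every order.

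All products here are formal, and we make no claim about convergence. We have not identified them with the correlation functions of the sigma model of \cite{abst}. It also remains to find the Kontsevich class of the product of functions when $\pi$ is degenerate. Our proof of Theorem \ref{ext} uses a coframe that commutes with all functions, and such a coframe need not exist in that case.

\appendix

\section{Notation}\label{notation}

\subsection{Operators on Forms}

In a chart $W$, let $\partial_i$ and $\iota_i$ be the Lie derivative and the interior product along the $i$th coordinate vector. Let $S$ be the free graded commutative algebra they generate, and let $S^+$ be spanned by its nonconstant monomials. Then
\begin{equation}\label{ops}
\cD^{k,\bullet}(W)=\Omega(W)\otimes(S^+)^{\otimes k},
\end{equation}
where $a\otimes Q_1\otimes\dots\otimes Q_k$ acts as $\pm a\,(Q_1\alpha_1)\cdots(Q_k\alpha_k)$. All signs follow the Koszul rule. The \emph{order} in the $i$th argument is the largest length of a monomial $Q_i$, counting both $\partial$ and $\iota$. Orders are required to be bounded on $M$ at each power of $\hbar$, and the same applies to sections of jet bundles. Operators of bounded order are the sections of a vector bundle of finite rank.

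In (\ref{ops}), $b$ acts only on the second factor. It applies the reduced coproduct of $S$ to each $Q_i$ in turn, with alternating signs.

\subsection{Graphs}

A graph $\Gamma$ contributing to $U_n$ has $n$ aerial vertices carrying multivectors, $k$ ordered ground vertices carrying the arguments, and $2n+k-2$ directed edges. Edges start at aerial vertices. No edge is repeated, and none joins a vertex to itself. In $B_\Gamma$, an edge contracts an index of the multivector at its source with a derivative in $y$ or $\theta$ acting at its target.

Up to a combinatorial factor, $w_\Gamma$ is the integral of a product of hyperbolic angle forms, one for each edge. The domain is the space of $n$ points in the upper half plane and $k$ ordered points on the real line, modulo real translations and dilations. If no edge reaches some ground vertex, the integrand is pulled back from a space of lower dimension and $w_\Gamma=0$. This is why $U_n$ takes normalized values.

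\section{The Homotopy Operators}\label{homotopies}

\subsection{Proof of Lemma \ref{eta}}

We have $[d,\iota_i]=\partial_i$ and $[d,\partial_i]=0$. In (\ref{ops}) this gives
$$\delta=d\otimes1+1\otimes\kappa,$$
where $\kappa$ is the derivation of $S^{\otimes k}$ with $\kappa\iota_i=\partial_i$ and $\kappa\partial_i=0$. Let $\lambda$ be the derivation with $\lambda\partial_i=\iota_i$ and $\lambda\iota_i=0$. Then $\kappa\lambda+\lambda\kappa=N$ counts the total length of a monomial, which is positive on $(S^+)^{\otimes k}$. The operator
$$\eta_{\rm loc}=1\otimes\lambda N^{-1}$$
anticommutes with $d\otimes1$, so $\delta\eta_{\rm loc}+\eta_{\rm loc}\delta=1$. It is invariant under affine changes of the chart. It preserves orders and commutes with permutations of the arguments, so it preserves multivectors. It also commutes with $b$, because $\lambda$ and $N$ are coderivations of $S$.

Define a bundle map $\eta'$ by taking its value at $x$ to be that of $\eta_{\rm loc}$ in normal coordinates centred at $x$. It satisfies $\eta'(aB)=(-1)^{|a|}a\,\eta'B$ for $a\in\Omega$. Since $\delta(aB)=da\,B+(-1)^{|a|}a\,\delta B$, the operator
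$$\nu=1-\delta\eta'-\eta'\delta$$
is $\Omega$-linear. It commutes with $\delta$.

In normal coordinates centred at $x$, write $\eta'=\eta_{\rm loc}+\epsilon$, where the bundle map $\epsilon$ vanishes at $x$. For $B=1\otimes Q$ we find
$$(\nu B)(x)=-(\delta\epsilon B+\epsilon\delta B)(x)=-\big((d\otimes1)\epsilon B\big)(x).$$
The coefficients on the right are forms of positive degree. By $\Omega$-linearity, $\nu$ raises the degree of the coefficient forms at $x$ by at least one. Hence $\nu^{m+1}=0$, and
$$\eta=\eta'(1+\nu+\dots+\nu^m)$$
satisfies $\delta\eta+\eta\delta=(1-\nu)(1+\nu+\dots+\nu^m)=1$. The remaining properties pass from $\eta'$ and $\delta$ to $\eta$.

\subsection{Proof of Lemma \ref{res}}

For $\cT$ and $\cD$ we use Fedosov's argument \cite{fe,d}, which works in every degree $p$. Write $D=-\Delta+D'$, where $\Delta=dx^i\partial/\partial y^i$ acts on coefficients and $D'$ does not lower the degree in $y$. On $q$-forms of degree $r$ in $y$, let $\Delta^{-1}$ be contraction with $y^i\partial/\partial x^i$ divided by $q+r$, and let it be zero for $q=r=0$. Then
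$$(\Delta^{-1})^2=0,\qquad \Delta\Delta^{-1}+\Delta^{-1}\Delta=1-\sigma,$$
where $\sigma$ projects onto $q=r=0$.

Since $\Delta^{-1}$ raises the degree in $y$, the equation
$$Y=\Delta^{-1}(D'Y-B)$$
has a unique solution $Y=hB$. Let $B$ be a $D$-closed $q$-form with $q\ge1$, and put $Z=DY-B$. Then $DZ=0$ and $\Delta^{-1}Z=-\Delta^{-1}\Delta Y+Y=0$. It follows that $Z=\Delta^{-1}\Delta Z=\Delta^{-1}D'Z$, which forces $Z=0$. So we may take $H=h$.

A $D$-closed 0-form $Y$ obeys $Y=\sigma Y+\Delta^{-1}D'Y$, so it is determined by $\sigma Y$. The map $s\mapsto\sigma js$ expresses $s$ at each point in the normal coordinates of that point, and is a bijection. Hence $Y=js$ for a unique $s$.

Now consider $\ft$ and $\fd$. The claim about 0-forms follows from $\delta j=j\delta$. The bundle map $\eta$ prolongs to jets, where it commutes with $D$ and still satisfies $\delta\eta+\eta\delta=1$. Put
$$H=\delta\,h\,\eta.$$
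Its values are $\delta$-closed. If $DB=0$ and $\delta B=0$, then $\eta B$ is $D$-closed, and
$$DHB=\delta Dh\eta B=\delta\eta B=B.$$
Each of $\delta$, $h$ and $\eta$ is local, natural in $\nabla$, and does not raise orders.

\section{Verifying the Properties of the Star Product}\label{ver1}

\subsection{The First Order Term and the Moyal Symmetry}

Consider a graph with $n$ bivector vertices, $\ell$ vector field vertices and $2-\ell$ ground vertices, where $\ell$ is $0$ or $1$. Place the ground points at $\pm1$ or at $0$. The reflection $z\mapsto-\bar z$ changes the sign of each of the $2n+\ell$ angle forms, and multiplies the orientation by $(-1)^{n+\ell}$. Thus
$$w_{\bar\Gamma}=(-1)^nw_\Gamma,$$
where $\bar\Gamma$ is $\Gamma$ with the order of its ground vertices reversed.

For $\ell=1$ we have $\bar\Gamma=\Gamma$, so $A$ contains only even powers of $\Pi$. In particular $X_1=0$, and $C_1=U_1(\Pi_1)=\Pi_1$.

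Now let $\Pi=\hbar\{\,,\}$. The case $\ell=0$ shows that $\hbar\mapsto-\hbar$ turns $\star$ into its graded opposite. Since $A$ is even in $\hbar$, induction in (\ref{step}) gives $X_n=0$ for odd $n$. All the conjugations are therefore even in $\hbar$, and they preserve this symmetry. This proves Property 1.

\subsection{Orders and Covariance}

We use the count of orders that appears in \cite{gr}. No edge is repeated, so the coefficient of $\hbar^n$ in $\mu$ has order at most $n$ in each argument. For the same reason, the coefficient of $\hbar^n$ in $A$ has order at most $n+1$.

Operators of orders $r+1$ and $s+1$ have a commutator of order at most $r+s+1$. Neither $D$ nor $H$ raises orders. By induction, the bound on $A$ survives every step (\ref{step}), and $X_n$ has order at most $n+1$.

Let $X$ have order $r+1$, and let $C$ have order at most $s$ in each argument, both being of degree zero. Conjugation acts through
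$$[X,C](\alpha,\beta)=XC(\alpha,\beta)-C(X\alpha,\beta)-C(\alpha,X\beta).$$
Terms of order $r+s+1$ in $\alpha$ occur only in the first two summands. In both they are the product of the leading symbols of $X$ and $C$, so they cancel. The same holds for $\beta$. Thus $[X,C]$ has order at most $r+s$ in each argument, and the bound on $\mu$ also survives every step.

The operators $D$ and $H$ are linear and independent of the bracket, and each factor of the bracket comes with one factor of $\hbar$. Each Taylor coefficient of $HB$ involves finitely many derivatives of finitely many coefficients of $B$. This proves Property 2. Property 3 holds because $j$, $U^\cA$ and $H$ are local and natural in $\nabla$.

\section{Verifying the Classification}\label{ver2}

\subsection{The Bijection}

Consider the morphisms
$$\ft\ \xrightarrow{\ j\ }\ R(\ft)\ \xrightarrow{\ U^\cA\ }\ R(\fd)\ \xleftarrow{\ j\ }\ \fd.$$
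Section \ref{global} constructs a gauge equivalence in $R(\fd)$ between the images of $\Pi$ and $*_\Pi$. By (K4), it is enough to show that all three arrows are quasi-isomorphisms. For the outer arrows this follows from Lemma \ref{res}.

The linear part of the middle arrow is the inclusion plus terms that raise $q$. Filter both complexes by $q$, which takes finitely many values. It remains to show that the inclusion
\begin{equation}\label{hkr}
(R^q(\ft),0)\longrightarrow(R^q(\fd),b)
\end{equation}
is a quasi-isomorphism for each $q$.

First drop the condition of being $\delta$-closed, keeping $k\ge1$. On each fibre the inclusion is a quasi-isomorphism by (K1). In (\ref{ops}), $b$ acts on the factors $(S^+)^{\otimes k}$, which split by total length into finite-dimensional complexes of tensor representations of $GL_m$. These representations are semisimple, so there is an equivariant homotopy inverse. It acts on smooth sections, and the inclusion is a quasi-isomorphism on sections as well.

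The fibrewise operator $\delta\eta_{\rm loc}$ is a projection onto the $\delta$-closed elements. It commutes with $b$ and with the inclusion. Hence (\ref{hkr}) is a direct summand of a quasi-isomorphism, and so is a quasi-isomorphism.

\subsection{Changing the Connection}\label{change}

For products of functions, independence of the connection is proved in \cite{bdw}. We use a homotopy argument that also serves for Theorem \ref{ext}.

Let $\Phi$ be any smooth family of graded algebra isomorphisms between the jets of forms at $x$ and the formal forms on $T_xM$. It may be a power series in $\hbar$. In this identification $D=d_M+[\cA,\cdot\,]$, where $\cA$ takes values in vector fields of degree zero in $(y,\theta)$. They need not be Lie derivatives. The twisted morphism is still defined, and it produces a Maurer--Cartan element $\mathfrak m_\Phi=\mu+A+F$ of $\hbar R(\cD)[[\hbar]]$. Here we regard $R(\cD)$ as built from jets of operators, so that it does not depend on $\Phi$.

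Suppose that $\Phi_t$ is a smooth path of such identifications. Pull the jet bundles and their connection back to $M\times[0,1]$, and perform the twist there using $\Phi_t$. We obtain a Maurer--Cartan element that restricts to $\mathfrak m_{\Phi_0}$ and $\mathfrak m_{\Phi_1}$ at the two ends. Pullback from $M$ is a quasi-isomorphism of DGLAs, by integration in $t$, and both restrictions are left inverse to it. By (K4) they induce the same map on gauge classes. Thus $\mathfrak m_{\Phi_0}$ and $\mathfrak m_{\Phi_1}$ are gauge equivalent.

Now let $\Phi_t$ come from the exponential map of $(1-t)\nabla_0+t\nabla_1$. All components of $\cA$, including the $dt$ component, are then Lie derivatives. Integration in $t$ commutes with $\delta$, so the argument runs in $R(\fd)$, using (\ref{inv}). The products built from $\nabla_0$ and $\nabla_1$ are therefore equivalent. This completes the proof of Theorem \ref{class}.

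\section{Verifying the Symplectic Results}\label{ver3}

In this appendix we omit the subscript on $\{\,,\}_\hbar$.

\subsection{Proof of Lemma \ref{normal}}

Since $\pi_\hbar$ is invertible, $\{f,\alpha\}$ is the derivative of $\alpha$ along the Hamiltonian vector field of $f$ for a unique formal connection on $T^*M$. The Jacobi identity for two functions and a 1-form says that this connection is flat. On $\widetilde M$ it has a parallel coframe $e_a$, found order by order and unique up to $GL_m(\R[[\hbar]])$. Thus $\{f,e_a\}=0$ for all $f$.

Write $df=E^a(f)e_a$. The Leibniz rule for two functions becomes
$$E^a\{f,g\}=\{E^af,g\}+\{f,E^ag\}.$$
So $E^a=\{x^a,\cdot\,\}$ for formal functions $x^a$ on $\widetilde M$, unique up to constants. They are local coordinates because the $E^a$ are independent. With $P^{ab}=\{x^a,x^b\}$ we have $dx^b=P^{ab}e_a$. The only freedom in $x$ is an affine transformation. In particular the deck transformations act affinely on $x$, and they preserve $P$.

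Next, $0=d^2x^b=P^{ck}\partial_kP^{ab}e_ce_a+P^{ab}de_a$. By the Jacobi identity for $P$, the first term equals $\frac12P^{kb}\partial_kP^{ca}e_ce_a$. Therefore
$$de_b=-\tfrac12\,\partial_bP^{ij}e_ie_j.$$
The Leibniz rule for the pair $(x^c,e_b)$ now reads
\begin{equation}\label{leib}
0=\{dx^c,e_b\}+\{x^c,de_b\}=P^{ac}\Big(\{e_a,e_b\}+\tfrac12\,\partial_a\partial_bP^{ij}e_ie_j\Big),
\end{equation}
which gives (\ref{nf}). The Jacobi identity gives $\{f,\{e_a,e_b\}\}=0$ for all $f$. Hence $\partial_a\partial_bP^{ij}$ is constant, and $P$ has degree at most two.

Conversely, (\ref{nf}) defines a graded antisymmetric biderivation. It descends to $M$ because the formulas are affinely covariant. The biderivation $\delta\Pi$ vanishes on two functions, since $df=\{x^a,f\}e_a$ and $P$ is Poisson. It vanishes on $(x^c,e_b)$ by the computation (\ref{leib}). So it vanishes whenever one argument is a function. Evaluating $\delta(\delta\Pi)=0$ on $(f,dg)$ gives $(\delta\Pi)(df,dg)=0$, and hence $\delta\Pi=0$.

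The Jacobiator $J$ is then a $\delta$-closed triderivation. By (\ref{nf}) it vanishes on the triples $(x,x,x)$, $(x,x,e)$ and $(x,e,e)$, so it vanishes whenever one argument is a function. Evaluating $\delta J=0$ on $(f_1,df_2,df_3)$ gives $J(df_1,df_2,df_3)=0$. Hence $J=0$.

\subsection{Proof of Theorem \ref{symp}}

By Theorem \ref{class}, we must classify the formal brackets with the given leading term. Lemma \ref{normal} assigns to each one an atlas $x=x_0+\cO(\hbar)$, and so a pair $(\rho,P)$. The pair is unique up to the stated identification. A formal diffeomorphism of $M$ transports the atlas and leaves the pair unchanged.

Suppose that two brackets give the same pair, with atlases $x$ and $x'$. Since $dx_0$ is a coframe, there is a unique formal diffeomorphism of $\widetilde M$ taking $x$ to $x'$, found order by order. Both atlases transform by $\rho$, so uniqueness implies that it commutes with the deck transformations. It descends to $M$, and by (\ref{nf}) it intertwines the brackets.

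Finally, every pair occurs. By lifting a partition of unity, choose a function $\psi$ on $\widetilde M$ such that $\sum_g\psi(gp)=1$, the sum over $\pi_1(M)$ being locally finite. Put
$$x(p)=\sum_g\psi(gp)\,\rho(g)^{-1}x_0(gp).$$
This is an affine combination, so reindexing gives $x(gp)=\rho(g)x(p)$. At $\hbar=0$ it reduces to $x_0$. The converse part of Lemma \ref{normal} supplies the bracket.

\subsection{Proof of Theorem \ref{ext}}

By Theorem \ref{class} we may take $\nabla$ to be the flat connection of the charts $x_0$. Let $\circ$ be Kontsevich's product of functions for $\hbar\pi_\hbar$ in these charts. By definition its Kontsevich class is $[\hbar\pi_\hbar]$.

Let $\Phi_0$ be the identification of jets given by $\nabla$. Then $\mathfrak m_{\Phi_0}=jC$, where $*_\Pi=\wedge+C$. Near a base point $p$, let $\varepsilon^i$ be the 1-form that has zero bracket with all functions and equals $dy^i$ at $p$. It is a constant combination of the $e_a$. Define $\Phi_t$ by keeping the coordinates $y^i$ and using the generators
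$$\theta^i=(1-t)\,dy^i+t\,\varepsilon^i.$$
These are generators for every $t$, since they equal $dy^i$ at $p$. By Appendix \ref{change}, $\mathfrak m_{\Phi_1}$ is gauge equivalent to $jC$.

At $t=1$ we have $\theta^i=c^{ia}(p)\,je_a$ for functions $c^{ia}$ of the base point. Since $D(je_a)=0$, the derivative $D\theta^i$ is linear in $\theta$ and independent of $y$. Also $Dy^i=-dx_0^i$. Thus $\cA$ is affine, and $A=F=0$ by (K3). By (\ref{nf}), $j\Pi$ is the sum of the bivector $\hbar\,j\pi_\hbar$, which involves only $y$, and a bivector $Q$ which involves only $\theta$.

Evaluate $\mu$ on two functions of $y$, and consider a term in which $r\ge1$ vertices carry $Q$. Edges leaving these vertices are $\theta$-derivatives, so they must end on vertices carrying $Q$. All other edges are $y$-derivatives, so they cannot end there. The $r$ vertices therefore span a separate subgraph with $2r$ edges and no ground vertex. Its angle forms are pulled back from a space of dimension $2r-2$, and the weight vanishes. Hence on functions the product $\wedge+\mathfrak m_{\Phi_1}$ is the jet of $\circ$.

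Restriction to functions is a morphism of DGLAs that commutes with $j$. The first part of the proof of Lemma \ref{res} shows that $j$ is also a quasi-isomorphism for operators on functions. By (K4), the restriction of $*_\Pi$ is equivalent to $\circ$. This proves the first statement. Together with Theorem \ref{class} and Lemma \ref{normal}, it shows that the condition in the second statement is necessary.

Conversely, suppose that a star product of functions satisfies the condition. Lemma \ref{normal} gives a formal bracket $\Pi$ such that the restriction of $*_\Pi$ is equivalent to the given product, by some operator $T_0$. Since $T_0-1$ kills constants, we can write $T_0=1+Kd$, where $K=\cO(\hbar)$ is a series of differential operators from 1-forms to functions. Extend $K$ by zero to forms of other degrees. Then $T=1+Kd+dK$ commutes with $d$ and equals $T_0$ on functions. Transporting $*_\Pi$ by $T$ gives the required extension.

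\end{document}
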